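\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\infdex}{infdex}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\h}{\mathfrak h}
\newcommand{\q}{\mathfrak q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\sg}{\mathrm{sgn}}

\title{Infinitesimal index: a duality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
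\begin{abstract}
We determine the compactly supported equivariant cohomology of the zero set of the moment map for the cotangent bundle of any manifold with an action of a compact Lie group, and more generally for any Hamiltonian manifold. The infinitesimal index identifies it with a space of maps from equivariant cohomology to distributions, defined by one support condition for each half-space. For a linear action of a torus this is the description by splines due to De Concini, Procesi and Vergne. We also give a necessary and sufficient condition for the infinitesimal index of a cotangent bundle to be injective.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a compact Lie group $G$ acts on an oriented manifold $N$ and preserves a one-form $\sigma$, called an action form. Let $\mu:N\to\g^*$ be its moment map and $Z=\mu^{-1}(0)$. The basic example is $N=T^*M$, where $Z$ is the space $T^*_GM$ which carries the symbols of transversally elliptic operators \cite{At}. To these data De Concini, Procesi and Vergne \cite{DPV2} attached the infinitesimal index
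$$\infdex:H^*_{G,c}(Z)\to\cD'(\g^*)^G.$$

The main result of their paper \cite{DPV3}, Theorem 5.19, concerns a representation $M_X$ of a torus with list of weights $X$. If $M_{X,\ge k}$ is the union of the orbits of dimension at least $k$, then $\infdex$ maps $H^*_{G,c}(T^*_GM_{X,\ge k})$ isomorphically onto a space of splines $\tilde\cG_k(X)$. There is a counterpart in $K$-theory \cite{DPV1,Pa2}, and Cavazzani and Moci \cite{CM} studied the duals of these modules. Another well understood case is that of a compact regular level $Z$. There $\infdex$ computes integrals over the orbifold $Z/G$, and Poincar\'e duality applies \cite{Wi,JK,DPV2}.

Here we prove a theorem which contains both cases. Since $\infdex$ has a kernel in general, we attach to a class $\alpha$ all of its twisted indices:
$$\Theta(\alpha):\beta\longmapsto\infdex(\alpha\beta).$$
When $G$ is a torus, this map is linear over $S[\g^*]$ and has the following property: if $\beta$ vanishes over an open half-space of $\g^*$, then so does the distribution $\Theta(\alpha)(\beta)$. Theorem \ref{main} says that $\alpha$ is determined by $\Theta(\alpha)$, and that \emph{these are the only constraints on $\Theta(\alpha)$}. It holds for every compact group, the conditions being imposed on radial parts, and for every action form which is nondegenerate in a weak sense. This includes all Hamiltonian manifolds. The set $Z$ may be singular and noncompact; in the latter case the functionals are required to be carried by compact subsets. Example \ref{degenerate} shows that nondegeneracy cannot be dropped.

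For $T^*M$ the conditions only involve the fixed submanifolds of subtori in $M$ (Theorem \ref{cotangent}), and for $M_{X,\ge k}$ they give back $\tilde\cG_k(X)$. We then determine exactly when the twisting is unnecessary. By Theorem \ref{criterion}, if $G$ is connected and $M$ is of finite type, $\infdex$ is injective on $H^*_{G,c}(T^*_GM)$ if and only if the cohomology of certain orbifolds, one for each subtorus, is generated by characteristic classes.

Section 2 introduces the space of functionals. Section 3 treats a torus and a compact $Z$. It uses the Morse theory of Atiyah--Bott and Kirwan \cite{AB,Ki} for the distance from $\mu$ to a generic point, a perturbation also used by Paradan \cite{Pa1}, together with an argument of Tolman and Weitsman \cite{TW}. The main step is to reconstruct a class from a functional as a ball in $\g^*$ grows. In Section 4 we remove compactness by doubling. We then pass to a general group by taking anti-invariants of the Weyl group, an idea which goes back to \cite{ES,Br,Ma}. Section 5 deals with cotangent bundles.

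\section{A space of functionals}

\subsection{The infinitesimal index}
Except in Remark \ref{disconnected}, $G$ is connected. Let $T$ be a maximal torus and $W$ the Weyl group. A superscript $\sg$ denotes anti-invariants. We identify $\g$ with $\g^*$ by minus the trace form of a faithful representation, and write $\g=\ft\oplus\q$ orthogonally. For $\h\subset\ft$, $\h^\perp$ is the orthogonal of $\h$ in $\ft$. If $\h$ is the Lie algebra of a subtorus, so is $\h^\perp$.

All coefficients are complex. Put $R=S[\ft^*]$, so that $R^W=S[\g^*]^G$, and let $\Delta\in R$ be the product of the positive roots. For closed subsets of manifolds we use Alexander--Spanier cohomology, which is computed by germs of equivariant forms. For a $G$-space $Y$ we have
\begin{equation}\label{GT}
H^*_T(Y)=R\otimes_{R^W}H^*_G(Y),\qquad \Delta:H^*_G(Y)\xrightarrow{\ \sim\ }H^*_T(Y)^\sg .
\end{equation}

For $x\in\g$, let $v_x$ be the corresponding vector field, $N^x$ its zero set, and $\mu^x=\langle\mu,x\rangle=-\sigma(v_x)$. Then $d\mu^x=d\sigma(v_x,\cdot)$, and $\mu(m)$ is orthogonal to the stabilizer $\g_m$. A class in $H^*_{G,c}(Z)$ is represented by a compactly supported equivariant form $\alpha$ on $N$ which is closed near $Z$, and
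\begin{equation}\label{def}
\langle\infdex\alpha,f\rangle=\lim_{s\to\infty}\int_N\int_\g e^{is(d\sigma+\mu^x)}\alpha(x)\hat f(x)\,dx .
\end{equation}
We use the following results of \cite{DPV2}.

\begin{enumerate}[(P1)]
\item The map $\infdex$ is $R^W$-linear, a polynomial $p$ acting on distributions by $p(i\partial)$. It commutes with extension by zero from open sets. It is unchanged by deformations of $\sigma$ which do not change $Z$.
\item It commutes with the Gysin map $s_!$ of a closed oriented invariant submanifold.
\item (Induction.) Let $N$ be a $T$-manifold with action form $\sigma$, moment map $\mu_T$ and zero set $Z_T$. On $G\times_T(N\times\q)$, with points $[g,m,\zeta]$, take the action form $\sigma+\langle\mu_T+\zeta,g^{-1}dg\rangle$. Its zero set is $G\times_TZ_T$. If $\kappa\in H^*_{G,c}(G\times_TZ_T)$ corresponds to $\lambda\in H^*_{T,c}(Z_T)$, then for invariant $f$
$$\langle\infdex_G\kappa,f\rangle=c\,\langle\infdex_T\lambda,f^\q\rangle .$$
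Here $f^\q$ is the integral of $f$ along $\q$, and $c\neq0$ is a constant.
\end{enumerate}

The radial part $\rad:\cD'(\g^*)^G\to\cD'(\ft^*)^\sg$ is defined by
$$\langle\rad u,\varpi f|_\ft\rangle=\langle u,f\rangle,\qquad \varpi(\xi)=\prod_{a>0}\langle a,\xi\rangle,$$
for invariant $f$. It is bijective, by the smooth Chevalley theorem \cite{Da}. It is $R^W$-linear, by the formula of Harish-Chandra \cite{HC}
\begin{equation}\label{HC}
\Delta(\partial)f^\q=c\,\varpi f|_\ft,\qquad c\ne0 .
\end{equation}

\subsection{Nondegenerate action forms}
The following condition involves only $\mu$. It is modelled on the nondegenerate abstract moment maps of \cite{GGK}.

\begin{definition}\label{nondeg}
The form $\sigma$ is \emph{nondegenerate at $m$} if
\begin{enumerate}[a)]
\item $d\mu_m$ has rank $\dim Gm$; equivalently, $d\mu^x(m)\neq0$ for $x\notin\g_m$;
\item for $x\in\g_m$, the Hessian of $\mu^x$ at $m$ has kernel $T_mN^x$.
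\end{enumerate}
It is \emph{nondegenerate} if this holds at every point of $Z$. It is \emph{complete} if this holds at every point of $N$ and $\mu:N\to\g^*$ is proper.
\end{definition}

\begin{remark}\label{hamiltonian}
The moment map of any Hamiltonian manifold $(N,\omega,\mu)$ satisfies a) and b). Moreover, near $Z$ it is the moment map of an action form. Indeed $\omega+\mu$ pulls back to zero on each orbit in $Z$, so on a tubular neighborhood of the orbit it is the equivariant differential of an invariant one-form. Patching these forms by an invariant partition of unity preserves the moment map. By (P1), the resulting infinitesimal index does not depend on the choices.
\end{remark}

\begin{lemma}\label{euler}
The set of points at which $\sigma$ is nondegenerate is open. It carries an invariant vector field $\Lambda$ with $d\mu(\Lambda)=\mu$.
\end{lemma}
\begin{proof}
Condition a) says that $\ker d\sigma_m$ meets $T_m(Gm)$ trivially. The Hessian in b) is $\pm d\sigma(x\cdot u,u')$, so b) says that $\g_m$ acts trivially on $\ker d\sigma_m$. Put $E_m=T_m(Gm)+\g_m\cdot T_mN$. The vectors of $E_m$ fixed by $\g_m$ are tangent to the orbit. Hence nondegeneracy at $m$ means that $E_m\cap\ker d\sigma_m=0$.

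By the slice theorem there are functions near $m$, killed by all the $v_x$, whose differentials at $m$ form a basis of the annihilator of $E_m$. The common kernel of their differentials is a subbundle $\mathcal E$ with $\mathcal E_m=E_m$ and $\mathcal E_{m'}\supset E_{m'}$ for $m'$ near $m$. If $\sigma$ is nondegenerate at $m$, the map $TN\to\mathcal E^*$ given by $d\sigma$ is onto at $m$, hence near $m$. This proves openness. It also lets us solve $d\sigma(\cdot,\Lambda)=-\sigma$ on $\mathcal E$ near $m$, which gives $d\mu(\Lambda)=\mu$. We patch the local solutions and average over $G$.
\end{proof}

\subsection{The space $\cG(N)$}
Let $K\subset N$ be compact and $T$-invariant, and let $x\in\ft$. We denote by $J_x(K)\subset H^*_T(K)$ the ideal of classes which extend, on some invariant neighborhood $U$ of $K$, to a class vanishing on $U\cap\{\mu^x>0\}$.

If $K$ is $G$-invariant, an $R^W$-linear map $\phi:H^*_G(K)\to\cD'(\g^*)^G$ gives, by \eqref{GT}, an $R$-linear map
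$$\phi_T:H^*_T(K)\to\cD'(\ft^*),\qquad \phi_T(p\otimes\beta)=p\cdot\rad\phi(\beta).$$
In this way we obtain exactly the anti-invariant elements of the $W$-module $\Hom_R(H^*_T(K),\cD'(\ft^*))$. For $G=T$ we have $\phi_T=\phi$.

\begin{definition}
For a compact $G$-invariant set $K\subset Z$, let $\cG(K)$ be the space of $R^W$-linear maps $\phi:H^*_G(K)\to\cD'(\g^*)^G$ such that
\begin{equation}\label{support}
\supp\phi_T(\beta)\subset\{\xi\,|\,\langle\xi,x\rangle\le0\}\quad\text{for all }x\in\ft,\ \beta\in J_x(K).
\end{equation}
We set $\cG(N)=\varinjlim_K\cG(K)$. If $Z$ is compact, this is just $\cG(Z)$.
\end{definition}

Notice that no regularity is required of the values of $\phi$. If $\alpha\in H^*_{G,c}(Z)$ is supported in the interior of $K$ relative to $Z$, the formula
$$\Theta(\alpha)(\beta)=\infdex(\alpha\beta),\qquad\beta\in H^*_G(K),$$
defines an element of $\varinjlim_K\Hom_{R^W}(H^*_G(K),\cD'(\g^*)^G)$. We say that \emph{duality holds} if $\Theta$ is an isomorphism of $H^*_{G,c}(Z)$ onto the subspace $\cG(N)$.

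Let $Z_T=\mu^{-1}(\q)$ be the zero set of the moment map of $T$.

\begin{lemma}\label{complete}
i) If $\sigma$ is nondegenerate and $Z$ is compact, we can make $\sigma$ complete without changing $Z$, $\cG(N)$ or $\Theta$.

ii) Let $\sigma$ be complete and let $K$ be $Z$ or $Z_T\cap\{|\mu|\le c\}$. Then restriction $H^*_T(N)\to H^*_T(K)$ is an isomorphism, and it identifies $J_x(K)$ with
$$J_x:=\ker\big(H^*_T(N)\to H^*_T(\{\mu^x>0\})\big).$$
\end{lemma}
\begin{proof}
i) Take a relatively compact invariant neighborhood $U$ of $Z$ on which $\sigma$ is nondegenerate at all points, and $\delta>0$ with $|\mu|>\delta$ on $\partial U$. Replace $N$ by $U\cap\{|\mu|<\delta\}$ and $\sigma$ by $\sigma/(\delta^2-|\mu|^2)$. This composes $\mu$ with a diffeomorphism of the ball onto $\g^*$, and multiplies the Hessians in b) by positive numbers. So the new form is complete. The signs of the $\mu^x$ are unchanged, and so is $\infdex$ by (P1).

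ii) The flow of $\Lambda$ multiplies $\mu$ by $e^t$, so it is defined for all times. Let $Y$ be one of $N$, $K$, $\{\mu^x>0\}$. The backward flow shows that the inclusion of $Y\cap\{|\mu|<\delta\}$ in $Y$ is a $T$-homotopy equivalence. The sets $\{|\mu|<\delta\}$ form a basis of neighborhoods of $Z$. Thus $H^*_T(N)=H^*_T(K)=H^*_T(Z)$ and $J_x=J_x(Z)$. Finally $J_x\subset J_x(K)\subset J_x(Z)$.
\end{proof}

\section{The case of a torus}

\subsection{Constant stabilizers}\label{constant}
For $x\in\ft$, let $\Sigma_x\subset R$ be the multiplicative set generated by the nonzero constants and the real linear forms which do not vanish at $x$. We use the localization theorem \cite[Chapter III]{Hs} in the following form. If $Y$ is a compact $T$-space, or a $T$-manifold with finitely many orbit types, then a class in $H^*_T(Y)$ which vanishes on $Y^x$ is killed by an element of $\Sigma_x$.

Suppose that all points of a $T$-manifold $Y$ have the same infinitesimal stabilizer $\h$. Writing $R=S[\h]\otimes S[\h^\perp]$, we have
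$$H^*_T(Y)=S[\h]\otimes H^*(Y/T),$$
and $\h^\perp$ acts nilpotently on the second factor. Consider an equivariant bundle on $Y$ on whose fibers some $x\in\h$ acts invertibly. It is oriented by $x$, and on each component of $Y$ its Euler class is an element of $\Sigma_x$ plus a nilpotent element. So this class is not a zero divisor. If $Y$ has finitely many components, it divides an element of $\Sigma_x$.

Let $P_\h\subset\cD'(\ft^*)$ be the $R$-module generated by the polynomial densities on $\h^\perp$. Thus $P_\h=S[\h]\otimes\mathrm{Pol}(\h^\perp)$. It consists of the distributions supported on $\h^\perp$ and killed by a power of the ideal $(\h^\perp)$. For $x\in\h$, the elements of $\Sigma_x$ act injectively on it. If $H^*(Y/T)$ is finite dimensional, Taylor's formula shows that evaluation of polynomials at any fixed point of $\h^\perp$ gives an isomorphism
\begin{equation}\label{hom}
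\Hom_R(H^*_T(Y),P_\h)\simeq S[\h]\otimes H^*(Y/T)^* .
\end{equation}

\subsection{Morse theory}
In the rest of this section $G=T$ and $\sigma$ is complete. We put $A=H^*_T(N)=H^*_T(Z)$.

Let $F$ be a union of components of $N^x$. Its normal bundle splits as $\nu^+\oplus\nu^-$, where the Hessian of $\mu^x$ is positive on $\nu^+$ and negative on $\nu^-$. Both summands are oriented by $x$. We denote their Euler classes by $e^\pm$ and orient $F$ accordingly. By invariance, $d\mu$ vanishes on $\nu^\pm$, and $\nu^\pm$ is orthogonal to $TF$ for all the Hessians in Definition \ref{nondeg}. Hence $\sigma|_F$ is again complete.

\begin{lemma}\label{half}
For $\beta\in H^*_T(F)$, the class $e^\pm\beta$ is the restriction of an element of $J_{\pm x}$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $e^+\beta$. In a tubular neighborhood of $F$, a small invariant neighborhood of the zero section of $\nu^-$ gives a submanifold $Y'$ with $\mu^x<0$ on $Y'\setminus F$. Choose an invariant open set $Y$, relatively compact in $Y'$, which contains the compact set $Y'\cap Z=F\cap Z$. Then $U=N\setminus(\overline Y\setminus Y)$ is a neighborhood of $Z$ in which $Y$ is closed. Pull $\beta$ back to $Y$ and take its Gysin image in $U$. This class vanishes on $U\cap\{\mu^x>0\}$ and restricts to $e^+\beta$ on $F\cap Z$. We conclude by Lemma \ref{complete} ii), applied to $N$ and to $F$.
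\end{proof}

Only finitely many infinitesimal stabilizers occur in $N$, since every point flows into $\{|\mu|\le1\}$. Call $\gamma\in\ft$ \emph{generic} if its orthogonal projections on these subspaces, and on $0$, have distinct lengths for distinct subspaces. Generic points are dense. Fix one, and let $B_r$ be the open ball of center $\gamma$ and radius $r\geq0$. Put
$$A_r=\ker\big(A\to H^*_T(\mu^{-1}B_r)\big).$$
To a point $\xi\in\ft$ we associate
$$x=\xi-\gamma,\qquad C=\mu^{-1}(\xi)\cap N^x,$$
and the union $F$ of the components of $N^x$ which meet $C$. We call $\xi$ \emph{critical} if $C\neq\emptyset$, and then we call $|x|$ a \emph{critical radius}.

\begin{lemma}\label{morse}
i) There are finitely many critical points, and their radii are distinct. For each of them there is a stabilizer $\h$, with $x\in\h$ and $\xi\in\h^\perp$, which acts trivially on $F$ and equals $\ft_m$ for all $m\in F$ near $C$. The set $C$ is a regular fiber of $\mu:F\to\h^\perp$.

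ii) We have $A_r=A_{r'}$ if $[r,r')$ contains no critical radius, and $A_r=0$ for large $r$. If $\xi$ is critical of radius $r$ and $\epsilon>0$ is small, restriction to $C$ induces an isomorphism $A_r/A_{r+\epsilon}\simeq e^-H^*_T(C)$. In particular, $A$ is a finitely generated $R$-module.

iii) The restriction $H^*_T(F)\to H^*_T(C)$ is onto.
\end{lemma}
\begin{proof}
i) Let $m\in C$ and $\h=\ft_m$. Then $x\in\h$ and $\xi\in\h^\perp$, so $-x$ and $\xi$ are the projections of $\gamma$ on $\h$ and $\h^\perp$. By genericity, $|x|$ determines $\h$, hence $\xi$. A point of $F$ near $m$ has a stabilizer $\h'$ with $x\in\h'\subset\h$. The projection of $\gamma$ on $\h'$ is again $-x$, so $\h'=\h$. Thus $\h$ acts trivially on an open subset of each component of $F$, and so on $F$. The last assertion is condition a) for $F$.

ii) By a), the critical set of the proper function $h=\frac12|\mu-\gamma|^2$ is the union of the sets $C$. Up to a constant, $h=\frac12|\mu-\xi|^2+\mu^x$. By i) and b), $h$ is therefore a Morse--Bott function, with negative bundle $\nu^-|_C$ along $C$. As $e^-$ is not a zero divisor in $H^*_T(C)$, the Thom--Gysin sequences of the sublevel sets $N_r=\mu^{-1}(\overline{B_r})$ break up into
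$$0\to H^*_T(C)\to H^*_T(N_{r+\epsilon})\to H^*_T(N_{r-\epsilon})\to0 ,$$
where $N_r$ is empty for $r<0$. The first map followed by restriction to $C$ is multiplication by $e^-$. In particular $A$ maps onto each $H^*_T(N_{r+\epsilon})$, and ii) follows.

iii) Apply ii) to the manifold $F$. There $\xi$ is critical with the same $C$, and $e^-=1$.
\end{proof}

The next argument follows the one given in \cite{TW} for regular levels.

\begin{proposition}\label{local}
If $\beta\in A$ vanishes on $\mu^{-1}(\eta)$, then $\beta\in\sum_{\langle\eta,y\rangle>0}J_y$. Consequently $\phi(\beta)$ vanishes near $\eta$ for every $\phi\in\cG(N)$.
\end{proposition}
\begin{proof}
The class $\beta$ vanishes over a neighborhood of $\eta$. So we can choose a generic $\gamma$ and a radius $r$ with $\eta\in B_r$ and $\beta\in A_r$. If $\beta\neq0$, we may increase $r$ until it is the radius of a critical point $\xi$. By Lemmas \ref{half} and \ref{morse}, some $\beta'\in J_{-x}$ has the same restriction to $C$ as $\beta$.

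Since $\langle\xi,x\rangle=0$, the ball $B_r$ lies in the half-space $\langle\cdot,x\rangle<0$. Hence $\langle\eta,-x\rangle>0$ and $\beta'\in A_r$. It follows that $\beta-\beta'\in A_{r+\epsilon}$. After finitely many such steps we reach zero.
\end{proof}

\subsection{Reconstruction of a class}
The inner integral in \eqref{def} is a form supported in $\mu^{-1}(s^{-1}\supp f)$, which is compact. For a closed form on $N$ the double integral thus needs no cut-off, and by Stokes' theorem it is independent of $s>0$. Take $s=1$. We see that the restriction of $\infdex\beta$ to an open set $U$ depends only on the class of $\beta$ on $\mu^{-1}(U)$, and can be computed from any representative there. In particular $\Theta(A)\subset\cG(N)$.

Let $\xi$ be critical. For $b\in H^*_T(C)$, let $I(b)$ be the germ at $\xi$ of $\infdex_F\beta$, where $\beta\in H^*_T(F)$ is any extension of $b$. We identify elements of $P_\h$ with their germs at $\xi$.

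\begin{lemma}\label{poincare}
We have $I(b)\in P_\h$, and $a\mapsto(b\mapsto I(ab))$ is an isomorphism of $H^*_T(C)$ onto $\Hom_R(H^*_T(C),P_\h)$.
\end{lemma}
\begin{proof}
The germ $I(b)$ is supported on $\h^\perp$ and killed by a power of $(\h^\perp)$, so it lies in $P_\h$. Near $C$, the manifold $F$ is the product of $C$ and a ball in $\h^\perp$, and the torus $\exp\h^\perp$ acts with finite stabilizers. Choose a connection form $\vartheta=(\vartheta_1,\dots,\vartheta_k)$, normalized so that $\sigma-\langle\mu,\vartheta\rangle$ is basic. Then $d\sigma-\langle d\mu,\vartheta\rangle$ is basic.

Represent $b\in H^*(C/T)$ by a closed basic form. Then $I(b)$ is the direct image of $e^{id\sigma}b$ under $\mu$. Only the top power of $\langle d\mu,\vartheta\rangle$ contributes, so its density at $\xi$ is a nonzero constant times
$$\int_C\vartheta_1\cdots\vartheta_k\,e^{id\sigma}b .$$
On $C$ the form $e^{id\sigma}$ is basic and defines an invertible class. The lemma now follows from \eqref{hom} and Poincar\'e duality on the compact oriented orbifold $C/T$.
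\end{proof}

\begin{theorem}\label{torus}
Duality holds if $G$ is a torus, $\sigma$ is nondegenerate and $Z$ is compact.
\end{theorem}
\begin{proof}
We assume that $\sigma$ is complete and fix a generic $\gamma$. Let $\xi$ be critical, and let $\beta\in H^*_T(F)$ extend $b\in H^*_T(C)$. The class $s_!\beta\in A$ restricts to $e^+e^-b$ on $C$. By (P2), for every $\alpha\in A$,
\begin{equation}\label{gysin}
\Theta(\alpha)(s_!\beta)=I(\alpha|_C\,b)\quad\text{near }\xi .
\end{equation}
A nonzero $\alpha$ has nonzero restriction to some $C$, by Lemma \ref{morse} ii). So \eqref{gysin} and Lemma \ref{poincare} show that $\Theta$ is injective.

For $\phi\in\cG(N)$, let $r(\phi)\in[0,\infty]$ be the largest $r$ such that all values of $\phi$ vanish on $B_r$. We shall show that, if $\phi\ne0$, then $r=r(\phi)$ is a critical radius and $r(\phi-\Theta(\alpha))>r$ for some $\alpha$. As there are finitely many critical radii, this proves surjectivity.

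\smallskip
\emph{Step 1.} Let $\xi$ be any point with $|\xi-\gamma|=r$. Let $\cD_\xi$ be the $R$-module of germs at $\xi$ of distributions vanishing on $B_r$. If $\langle a,x\rangle\ne0$, the lines of direction $a$ through points near $\xi$ enter $B_r$ near $\xi$. So $\partial_a$ is injective on $\cD_\xi$, and hence so is every element of $\Sigma_x$.

Suppose that $\beta\in A$ vanishes on $C$. By localization, $p\beta$ vanishes on $\mu^{-1}(\xi)$ for some $p\in\Sigma_x$. By Proposition \ref{local}, $p\,\phi(\beta)=0$ near $\xi$, and therefore $\phi(\beta)=0$ near $\xi$. Thus, if $\bar A$ is the image of $A$ in $H^*_T(C)$, taking germs gives an $R$-linear map
$$\bar\phi:\bar A\to\cD_\xi .$$
In particular all values of $\phi$ vanish near the noncritical points of the sphere. Since $A$ is finitely generated and $r$ is maximal, the sphere contains a critical point. From now on $\xi$ is this point, which is unique.

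\smallskip
\emph{Step 2.} By Lemmas \ref{half} and \ref{morse} iii), $e^+H^*_T(C)\subset\bar A$. We claim that $u=\bar\phi(e^+b)$ lies in $P_\h$ for each $b\in H^*_T(C)$.

The germ $u$ is killed by a power of $(\h^\perp)$. So, on a product of balls in $\h^\perp\times\h$, it is a finite sum $\sum q_j\otimes u_j$ with linearly independent polynomials $q_j$ on $\h^\perp$. Its support is thus locally of the form $\h^\perp\times Y$. We must show that $Y\subset\{0\}$ near $0$, and we may assume that $\h\neq0$.

For $x'\in\h$ close to $x$, the manifold $F$ is a union of components of $N^{x'}$, and $x'$ defines the same class $e^+$ on $C$. By Lemma \ref{half}, $e^+b$ lifts to $J_{x'}$. So \eqref{support} gives $\langle y,x'\rangle\le0$ for small $y\in Y$. Let $x'$ run over a basis of $\h$ whose positive cone contains $x$ in its interior. We obtain $\langle y,x\rangle\le-c|y|$ for small $y\in Y$, with $c>0$. If such a $y$ is nonzero, then
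$$|\xi+y-\gamma|^2=r^2+2\langle y,x\rangle+|y|^2<r^2 .$$
This is impossible, since $u$ vanishes on $B_r$. The claim is proved.

\smallskip
\emph{Step 3.} By Lemma \ref{poincare} there is $a\in H^*_T(C)$ with $\bar\phi(e^+b)=I(ab)$ for all $b$. By Lemma \ref{morse} ii) there is $\alpha\in A_r$ with $\alpha|_C=e^-a$. The values of $\phi'=\phi-\Theta(\alpha)$ vanish on $B_r$, so the construction of Step 1 applies to $\phi'$. By \eqref{gysin},
$$\bar\phi'(e^+e^-b)=I(ae^-b)-I(e^-ab)=0\qquad\text{for all }b .$$
The class $e^+e^-$ divides an element of $\Sigma_x$ in $H^*_T(C)$, and this element acts injectively on $\cD_\xi$. Hence $\bar\phi'=0$. The values of $\phi'$ now vanish near every point of the sphere, and finite generation gives $r(\phi')>r$.
\end{proof}

\section{The general case}

\subsection{Doubling}
We allowed $d\sigma$ to have a kernel in Definition \ref{nondeg} for the sake of the following construction.

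\begin{proposition}\label{double}
Fix $G$. If duality holds for all nondegenerate action forms with compact zero set, then it holds for all nondegenerate action forms.
\end{proposition}
\begin{proof}
Let $\rho:N\to[0,\infty)$ be smooth, proper and invariant. On the manifold of points with a given stabilizer $\Gamma$, the map $\mu$ takes values in the $\Gamma$-fixed vectors orthogonal to the Lie algebra of $\Gamma$. By a), it is a submersion to this space at the points of $Z$. So the points of $Z$ with stabilizer $\Gamma$ form a manifold. Up to conjugacy there are countably many $\Gamma$. By Sard's theorem, almost every $c$ is a regular value of $\rho$ such that
\begin{equation}\label{transverse}
\ker d\rho_m+\ker d\mu_m=T_mN\qquad\text{for }m\in Z,\ \rho(m)=c .
\end{equation}
For such a $c$, put $K_c=Z\cap\{\rho\le c\}$ and $U_c=Z\cap\{\rho<c\}$. Consider the compact manifold
$$\tilde N=\{(m,t)\in N\times\mathbb R\,|\,\rho(m)+t^2=c\},\qquad\pi(m,t)=m,$$
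with action form $\pi^*\sigma$ and zero set $\tilde Z=\pi^{-1}(Z)$. This form is nondegenerate. That is clear where $t\ne0$. Where $t=0$, the tangent space is $\ker d\rho_m\oplus\mathbb R$. There a) follows from \eqref{transverse}, and b) from $\g_m\cdot T_mN\subset\ker d\rho_m$.

Let $j_\pm$ be the two sections of $\pi$ over $\{\rho<c\}$, and orient $\tilde N$ so that $j_+$ preserves orientation. The involution $\iota(m,t)=(m,-t)$ reverses orientation. The quotient of $\tilde Z$ by $\iota$ is $K_c$, and $\iota$ fixes the complement of $j_+U_c\cup j_-U_c$ in $\tilde Z$. Its eigenspaces in cohomology are therefore given by
$$\pi^*:H^*_G(K_c)\simeq H^*_G(\tilde Z)^+,\qquad j_{+*}-j_{-*}:H^*_{G,c}(U_c)\simeq H^*_G(\tilde Z)^- .$$
We have $\Theta(\iota^*\alpha)=-\Theta(\alpha)\circ\iota^*$. So duality for $\tilde N$ identifies $H^*_G(\tilde Z)^-$ with the $\iota$-invariant elements $\tilde\phi$ of $\cG(\tilde Z)$. Such an element is determined by $\tilde\phi\circ\pi^*$, which lies in $\cG(K_c)$ because $\pi^*J_x(K_c)\subset J_x(\tilde Z)$. Moreover
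$$\infdex\big((j_{+*}\alpha-j_{-*}\alpha)\,\pi^*\beta\big)=2\infdex(\alpha\beta).$$
Hence $\Theta$ injects $H^*_{G,c}(U_c)$ into $\cG(K_c)$, and its image consists of the maps $\tilde\phi\circ\pi^*$.

If $c'<c$ and $\phi\in\cG(K_{c'})$, then $\tilde\phi=\frac12\phi\circ(j_+^*+j_-^*)$ is an invariant element of $\cG(\tilde Z)$, and $\tilde\phi\circ\pi^*$ is the image of $\phi$ in $\cG(K_c)$. So this image comes from $H^*_{G,c}(U_c)$. We conclude by taking the direct limit over $c$.
\end{proof}

\subsection{Passage to the maximal torus}\label{abel}
We use twice the following observation. Let $\Phi\subset G/T$ be stable under a connected closed subgroup $\Gamma$ on the left and under $W$ on the right. Then
\begin{equation}\label{fiber}
H^*_\Gamma(\Phi)^\sg=0\ \Longrightarrow\ H^*(\Phi)^\sg=0 .
\end{equation}
Indeed, a nonzero anti-invariant class of lowest degree in $H^*(\Phi)$ survives in the spectral sequence with $E_2=H^*(B\Gamma)\otimes H^*(\Phi)$.

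Let $\sigma$ be complete for $G$. It is then nondegenerate for $T$, although $Z_T$ need not be compact. The map $\mu:Z_T\to\q$ is proper. Let $\theta\in H^*_{T,c}(Z_T)^\sg$ be the pull-back of the Thom class of $\q$. On $Z$ it restricts to a nonzero multiple of $\Delta$.

\begin{lemma}\label{abelian}
Multiplication by $\theta$ is an isomorphism of $H^*_G(N)=H^*_G(Z)$ onto $H^*_{T,c}(Z_T)^\sg$. There is a constant $c\ne0$ such that
$$\infdex_T(\theta\alpha)=c\,\rad\infdex_G(\alpha).$$
\end{lemma}
\begin{proof}
By \eqref{GT}, multiplication by $\theta$ followed by restriction to $H^*_T(Z)^\sg$ is bijective. So it suffices to show that $H^*_{T,c}(Z_T\setminus Z)^\sg=0$. The flow of $\Lambda$ gives $Z_T\setminus Z\simeq Y\times\mathbb R$, where $Y=Z_T\cap\{|\mu|=1\}$ is compact. Thus we need $H^*_G(G\times_TY)^\sg=0$.

The action map $G\times_TY\to\{|\mu|=1\}$ is proper, and $W$ acts along its fibers. The fiber over $m$ is $\Phi=\{gT\,|\,g^{-1}\xi\in\q\}$, with $\xi=\mu(m)\ne0$. The stabilizer $G_\xi$ is connected, and
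$$H^*_{G_\xi}(\Phi)=H^*_T(G\xi\cap\q).$$
Now $G\xi\cap\q$ is the zero level for $T$ in the compact Hamiltonian manifold $G\xi$. By Kirwan's theorem \cite{Ki}, which does not require the level to be regular, $H^*_T(G\xi)\to H^*_T(G\xi\cap\q)$ is onto. The anti-invariants of the source are multiples of $\Delta$, and the Euler class $\Delta$ vanishes on $\q\setminus\{0\}$. So $H^*(\Phi)^\sg=0$ by \eqref{fiber}. The Leray spectral sequence gives the first assertion.

The formula is a form of the comparison with the maximal torus in \cite{DPV2}, and we recall how to derive it. Let $\mu_\q$ be the component of $\mu$ in $\q$, and write $T^*(G/T)=G\times_T\q$. The diffeomorphism
$$G\times_T(N\times\q)\to N\times T^*(G/T),\qquad[g,m,\zeta]\mapsto(gm,[g,\zeta-\mu_\q(m)]),$$
takes the action form of (P3) to the sum of $\sigma$ and the canonical form. Let $e$ be the equivariant Euler class of $G/T$, and let $\kappa=s_!(\alpha e)$ be the Gysin image from $N\times G/T$. By (P2), $\infdex_G\kappa=\pm|W|\infdex_G\alpha$. On the other hand, $\kappa$ corresponds to a nonzero multiple of $\Delta\theta\alpha\in H^*_{T,c}(Z_T)$. By (P3) and \eqref{HC}, for invariant $f$,
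$$\langle\infdex_G\alpha,f\rangle=c_1\langle\infdex_T(\Delta\theta\alpha),f^\q\rangle=c_2\langle\infdex_T(\theta\alpha),\varpi f|_\ft\rangle ,$$
with $c_1,c_2\neq0$. Since $\infdex_T(\theta\alpha)$ is anti-invariant, this is the stated formula.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group and $N$ an oriented $G$-manifold with a nondegenerate action form, for instance a neighborhood of the zero level in any Hamiltonian $G$-manifold. Then
$$\Theta:H^*_{G,c}(Z)\longrightarrow\cG(N),\qquad\Theta(\alpha)(\beta)=\infdex(\alpha\beta),$$
is an isomorphism of $S[\g^*]^G$-modules.
\end{theorem}
\begin{proof}
For a torus, combine Theorem \ref{torus} and Proposition \ref{double}. For general $G$, Proposition \ref{double} and Lemma \ref{complete} i) allow us to assume that $\sigma$ is complete.

Apply the theorem for $T$ to $N$. By Lemma \ref{complete} ii), it identifies $H^*_{T,c}(Z_T)$ with the space of $R$-linear maps $H^*_T(N)\to\cD'(\ft^*)$ which satisfy \eqref{support} for the ideals $J_x$. This identification is $W$-equivariant. The anti-invariant maps in this space are exactly the $\phi_T$ with $\phi\in\cG(Z)$. By Lemma \ref{abelian}, each anti-invariant class is $\theta\alpha$ for a unique $\alpha\in H^*_G(Z)$, and the corresponding map is $c\,\Theta(\alpha)_T$.
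\end{proof}

\begin{remark}\label{disconnected}
Let $G$ be any compact Lie group which preserves $\sigma$ and the orientation, and let $G^0$ be its identity component. Then $H^*_{G,c}(Z)=H^*_{G^0,c}(Z)^{G/G^0}$, and the map $\Theta$ of $G^0$ is equivariant. So $H^*_{G,c}(Z)$ is identified with the $G/G^0$-invariant part of the space $\cG(N)$ of $G^0$.
\end{remark}

\begin{example}
Let $N=M_X$ be a unitary representation of $T$, with $\mu(z)=\frac12\sum_{a\in X}|z_a|^2a$. In general it is not a cotangent bundle. If $K$ is the intersection of $Z$ with a closed ball centered at $0$, then $H^*_T(K)=R$. The set $\{\mu^x>0\}$, and its intersection with any such ball, has the equivariant homotopy type of the unit sphere in the sum of the weight spaces with $\langle a,x\rangle>0$. So $J_x(K)$ is generated by the product of these weights. Therefore $\infdex$ maps $H^*_{T,c}(Z)$ isomorphically onto
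$$\Big\{f\in\cD'(\ft^*)\ \Big|\ \Big(\prod_{a\in X,\ \langle a,x\rangle>0}\partial_a\Big)f=0\ \text{ on }\{\langle\xi,x\rangle>0\},\text{ for all }x\in\ft\Big\}.$$
\end{example}

\begin{example}\label{degenerate}
Theorem \ref{main} is false for arbitrary action forms. Let $S^1$ rotate the second factor of $N=\mathbb R\times\mathbb C$, with coordinates $(y,z)$. Take $\sigma=(y^2-1)\sigma_0$, where $\sigma_0$ is the standard action form of $\mathbb C$. Then $Z=(\mathbb R\times0)\cup(\{\pm1\}\times\mathbb C)$, and nondegeneracy fails only at the two points $(\pm1,0)$. Large balls meet $Z$ in equivariantly contractible sets, so $\Theta(\alpha)$ is determined by $\infdex\alpha$.

Let $\chi(y)$ have compact support and equal $1$ on $[-2,2]$. The form $d\chi$ defines a class $\alpha\in H^1_{G,c}(Z)$. It is nonzero, because no function $\chi+\text{const}$ has compact support on the connected set $Z$. On $\{|y|>1\}$ we can deform $\sigma$ to $\sigma_0$ without changing the zero set. So $\infdex\alpha$ is a multiple of $\int d\chi=0$.
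\end{example}

\section{Cotangent bundles}

\subsection{The cohomology with compact supports of $T^*_GM$}
We now take $N=T^*M$ with its canonical action form. We assume that $M$ is \emph{of finite type}, that is, the interior of a compact $G$-manifold with possibly empty boundary. An arbitrary $G$-manifold is an increasing union of open sets of this kind, and $H^*_{G,c}(T^*_GM)$ is the corresponding direct limit.

For a subtorus $H\subset T$ with Lie algebra $\h$, we orient the normal bundle of $M^H$ by a generic element of $\h$, and denote the Gysin map by $s_H:H^*_T(M^H)\to H^*_T(M)$.

\begin{definition}
Let $\mathcal F(M)$ be the space of $R$-linear maps $\phi:H^*_T(M)\to\cD'(\ft^*)$ such that, for every subtorus $H$, all values of $\phi\circ s_H$ are supported on $\h^\perp$.
\end{definition}

\begin{theorem}\label{cotangent}
The map $\alpha\mapsto\Theta(\alpha)_T$ is an isomorphism
$$H^*_{G,c}(T^*_GM)\simeq\mathcal F(M)^\sg .$$
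If $\phi$ corresponds to $\alpha$, then $\phi(1)=\rad\infdex\alpha$.
\end{theorem}
\begin{proof}
Choose an invariant metric. Let $M'\subset M$ be the complement of an open collar, and let $K$ be the set of covectors in $T^*_GM$ of length at most $c$ over $M'$. These compact sets are cofinal, and $H^*_T(K)=H^*_T(M)$.

We claim that $J_x(K)$ is the kernel of restriction to $M\setminus M^x$. It contains this kernel, because $\{\mu^x>0\}$ projects into $M\setminus M^x$. Conversely, let $U$ be a neighborhood of $K$. For small $\epsilon>0$, the $T$-equivariant section $-\epsilon v_x$ maps $M'\setminus M^x$ into $U\cap\{\mu^x>0\}$. So a class in $J_x(K)$ vanishes on $M'\setminus M^x$, which is a deformation retract of $M\setminus M^x$.

By the Gysin sequence, $J_x(K)=J_{-x}(K)$ is the image of $s_H$, where $H$ is the closure of $\exp\mathbb Rx$. Condition \eqref{support} for $\pm x$ says that the values on this image are supported on $x^\perp$. The elements $x$ which generate a given $H$ span $\h$. So the result follows from Theorem \ref{main}.
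\end{proof}

\begin{example}
Let $G=T$ and $M=M_{X,\ge k}$, with the notation of \cite{DPV3}. By Theorem 3.3 of that paper, $H^*_T(M)$ is the quotient of $R$ by the products $d_{X\setminus\underline s}$ with $\dim\underline s<k$. The same theorem, applied to $M\setminus M^H$, shows that the image of $s_H$ is generated by $d_{X\setminus\underline s}$, where $\underline s$ is the span of $X\cap\h^\perp$. So $\phi\mapsto\phi(1)$ identifies $\mathcal F(M)$ with the space $\mathcal F_k$ of distributions $f$ such that $\partial_{X\setminus\underline s}f$ is supported on $\underline s$ for every rational subspace $\underline s$, and is zero if $\dim\underline s<k$.

Clearly $\tilde\cG_k(X)\subset\mathcal F_k$. If $f\in\mathcal F_k$ and $\dim\underline s=k$, then $\partial_{X\setminus\underline s}f$ is supported on $\underline s$ and killed by the cocircuits of $X\cap\underline s$, so it lies in $R\cdot D(X\cap\underline s)$. The exact sequence of \cite[Remark 4.11]{DPV3} then gives $\mathcal F_k=\tilde\cG_k(X)+\mathcal F_{k+1}$. By descending induction $\mathcal F_k=\tilde\cG_k(X)$, and we recover the isomorphisms of \cite[Theorem 5.19]{DPV3}.
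\end{example}

\subsection{Injectivity of the infinitesimal index}
Fix a subtorus $H\subset T$. Let $L$ be its centralizer in $G$, which is connected, and let $\mathfrak l$ be the Lie algebra of $L$. Its Weyl group $W_L$ is the pointwise stabilizer of $\h$ in $W$. We set
$$M_\h=\{m\,|\,\ft_m=\h\},\qquad M_{[H]}=\{m\,|\,H\text{ is a maximal torus of }G_m\}.$$
Both sets are open in $M^H$. The second is contained in the first, and is the set of points of $M^H$ with finite stabilizer in $L/H$. Put $Q_\h=H^*_T(M_\h)$. For objects attached to $H$, the superscript $\sg$ refers to $W_L$.

\begin{lemma}\label{strata}
i) The restriction $H^*_T(M^H)\to Q_\h$ is onto. Its kernel is the sum of the Gysin images from the $M^{H'}$ with $H'\supsetneq H$.

ii) If $\psi\in\Hom_R(Q_\h,P_\h)$ is nonzero, then $\beta\mapsto\psi(\beta|_{M_\h})$ is a nonzero element of $\mathcal F(M)$.

iii) The restriction $Q_\h^\sg\to H^*_T(M_{[H]})^\sg$ is an isomorphism.
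\end{lemma}
\begin{proof}
i) We obtain $M^H$ from $M_\h$ by adding the finitely many strata $M_{\h'}$, $\h'\supsetneq\h$, in order of increasing $\dim\h'$. Each stratum is closed in the open set obtained by adding it. Its normal Euler class is not a zero divisor, by \S\ref{constant}. So all the Gysin sequences are short exact, which proves surjectivity for every $H$.

A class which vanishes before $M_{\h'}$ is added becomes, after this step, the Gysin image of a class on $M_{\h'}$. The latter extends to $M^{H'}$. Subtracting the Gysin image of the extension and continuing, we obtain the kernel.

Note that $Q_\h$ is therefore finitely generated, so \eqref{hom} applies to $M_\h$.

ii) If $\h'\not\subset\h$, the image of $s_{H'}$ vanishes on $M_\h$. If $\h'\subset\h$, all values of $\psi$ are supported on $\h^\perp\subset\h'^\perp$. So the map lies in $\mathcal F(M)$. By i), the image of $H^*_T(M)$ in $Q_\h$ contains the multiples of the normal Euler class of $M^H$. It thus contains $pQ_\h$ for some $p\in\Sigma_x$, with $x\in\h$ generic. Since $p\psi\neq0$, the map is nonzero.

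iii) Replacing $(G,M)$ by $(L/H,M^H)$ only removes a tensor factor $S[\h]$. So we may assume that $H$ is trivial, and we write $M_0$ for $M_\h$. Stratify $M\setminus M_{[H]}$ by $G$-orbit types. By the Thom isomorphism, it suffices to show that $H^*_T(Y\cap M_0;o)^\sg=0$ for each stratum $Y$, where $o$ is its normal orientation system.

The map $G\times_T(Y\cap M_0)\to Y$ is a fiber bundle, $W$ acts along its fibers, and $o$ comes from the base. The fiber over $m$ is
$$\Phi=\{gT\,|\,\g_m\cap\mathrm{Ad}(g)\ft=0\}.$$
Let $\Gamma$ be the identity component of $G_m$, which has positive dimension. By \eqref{fiber} and the Leray spectral sequence, it suffices to show that the space $H^*_\Gamma(\Phi)=H^*_T((G/\Gamma)_0)$ has no anti-invariants.

Otherwise \eqref{hom} and ii), applied to $G/\Gamma$, would give a nonzero element of $\mathcal F(G/\Gamma)^\sg$ killed by all homogeneous polynomials of high degree. But, by Theorem \ref{cotangent},
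$$\mathcal F(G/\Gamma)^\sg\simeq H^*_G(G/\Gamma)=S[\g_m^*]^\Gamma .$$
The invariant polynomial $|x|^2$ acts injectively on this module, a contradiction.
\end{proof}

\begin{theorem}\label{criterion}
Let $G$ be a compact connected Lie group and $M$ a $G$-manifold of finite type. The following are equivalent.
\begin{enumerate}[a)]
\item The map $\infdex$ is injective on $H^*_{G,c}(T^*_GM)$.
\item For every subtorus $H\subset T$, with centralizer $L$, the map $S[\mathfrak l^*]^L\to H^*_L(M_{[H]})$ is onto. In other words, the cohomology algebra of the orbifold $M_{[H]}/L$ is generated by the characteristic classes of $L/H$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{cotangent}, a) says that $\phi\mapsto\phi(1)$ is injective on $\mathcal F(M)^\sg$. By \eqref{GT} for $L$ and Lemma \ref{strata} iii), b) says that $Q_\h^\sg\subset R\cdot1$ for every $H$.

Assume b), and suppose that $\phi\in\mathcal F(M)^\sg$ is nonzero with $\phi(1)=0$. Choose $H$ of maximal dimension such that $\psi=\phi\circ s_H\neq0$. By Lemma \ref{strata} i), $\psi$ factors through $Q_\h$. Its values are supported on $\h^\perp$ and killed by a power of $(\h^\perp)$, so they lie in $P_\h$. Also $\psi$ is anti-invariant under $W_L$.

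Take $x\in\h$ with $M^x=M^H$. By localization, some $p\in\Sigma_x$ vanishes on $M\setminus M^H$, so $p=s_H\beta$ for some $\beta$. Then $\psi(\beta)=p\,\phi(1)=0$. On $M^H$ we have $p=e\beta$, where the normal Euler class $e$ is $W_L$-invariant. Hence
$$pQ_\h^\sg=\beta\,eQ_\h^\sg\subset\beta\,Q_\h^\sg\subset R\beta .$$
Since $p$ acts injectively on $P_\h$, the map $\psi$ vanishes on $Q_\h^\sg$. The isomorphism \eqref{hom}, taken at the origin, is $W_L$-equivariant. It shows that an anti-invariant map which vanishes on $Q_\h^\sg$ is zero. This contradiction proves a).

Conversely, suppose that $Q_\h^\sg\not\subset R\cdot1$. Then some nonzero anti-invariant linear form on $H^*(M_\h/T)$ vanishes on the image of $S[\h^\perp]$. By \eqref{hom} and Lemma \ref{strata} ii), it gives a nonzero $\phi\in\mathcal F(M)$ with values in $P_\h$, anti-invariant under $W_L$, and with $\phi(1)=0$. Choose $a\in\h\subset R$ whose stabilizer in $W$ is $W_L$, and put
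$$\phi_k=\sum_{w\in W/W_L}\sg(w)\,(wa)^k\,w\phi\ \in\mathcal F(M)^\sg,\qquad k\geq0 .$$
We have $\phi_k(1)=0$ for all $k$. Consider $P(t)=\prod(t-wa)\in R[t]$, the product being over the nontrivial cosets. If all the $\phi_k$ were zero, combining them with the coefficients of $P$ would give $P(a)\phi=0$. But $\langle a-wa,a\rangle>0$ for these cosets, so $P(a)\in\Sigma_a$ acts injectively on $P_\h$. Hence some $\phi_k$ is nonzero, and a) fails.
\end{proof}

\begin{remark}
For a torus and $M=M_{X,\ge k}$, condition b) is \cite[Corollary 3.7]{DPV3}, applied to the sublists $X\cap\underline s$. For other groups it can fail on the open sets of a representation defined by the dimension of the orbits. If $G=SO(3)$ and $M=\mathbb R^3\setminus\{0\}$, then $M_{[T]}$ has two components. So $\infdex$ has a kernel there, and the twisting in Theorem \ref{cotangent} is needed.
\end{remark}

\end{document}
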